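\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\newcommand{\e}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title[Sparse partitions and the strong polynomial R\"odl property]{Sparse Partitions with the Optimal Exponent, and the Strong Polynomial R\"odl Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for $0<\e\le 1/2$, every graph with clique number at most $r$ has a partition into $O_r(\e^{-(r-1)}\log^2(1/\e))$ sets $S$, each inducing a subgraph of maximum degree at most $\e|S|$. The exponent $r-1$ is best possible. This sharpens a theorem of Gir\~ao and Insley. We also prove their conjecture that every graph with the Erd\H{o}s--Hajnal property has the strong polynomial R\"odl property, and we obtain a quasi-polynomial bound for every forbidden induced subgraph.
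\end{abstract}

\maketitle

\section{Introduction}

A graph $G$ is \textit{$H$-free} if none of its induced subgraphs is a copy of $H$, and a set of vertices is \textit{homogeneous} if it is a clique or a stable set. Much of the work on $H$-free graphs is driven by the following conjecture of Erd\H{o}s and Hajnal~\cite{EH}.

\begin{conjecture}\label{conj:EH}
Each graph $H$ admits a constant $c>0$ such that every $H$-free graph $G$ has a homogeneous set with at least $|G|^c$ vertices.
\end{conjecture}

A graph $H$ for which this is true has the \textit{Erd\H{o}s--Hajnal property}. The conjecture is open, although it has recently been proved for all paths~\cite{NguyenPaths,HZZ}. For general $H$, Buci\'c, Nguyen, Scott and Seymour~\cite{BNSS} showed that every large $H$-free graph $G$ has a homogeneous set of size at least $\exp(c_H\sqrt{\log|G|\log\log|G|})$, where $c_H>0$. (Logarithms are natural unless a base is shown.)

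One can find much larger sets by relaxing homogeneity. Call $S\subseteq V(G)$ \textit{$\e$-sparse} if $G[S]$ has maximum degree at most $\e|S|$, and \textit{strongly $\e$-restricted} if it is $\e$-sparse in $G$ or in $\overline G$. R\"odl~\cite{Rodl} proved that every $H$-free graph $G$ has a strongly $\e$-restricted set of size at least $\delta|G|$, where $\delta=\delta(H,\e)>0$. Fox and Sudakov~\cite{FS} conjectured that $\delta$ can be taken polynomial in $\e$, in which case $H$ is said to have the \textit{polynomial R\"odl property}. Buci\'c, Fox and Pham~\cite{BFP} proved that this property is equivalent to the Erd\H{o}s--Hajnal property.

\bigskip

Our subject is the partition form of R\"odl's theorem, due to Chudnovsky, Scott, Seymour and Spirkl~\cite{CSSS}.

\begin{theorem}[\cite{CSSS}]\label{thm:CSSS}
Given a graph $H$ and $\e>0$, there is an integer $N$ such that every $H$-free graph has a partition into at most $N$ strongly $\e$-restricted sets.
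\end{theorem}

Write $N_H(\e)$ for the least such $N$. Repeated use of R\"odl's theorem covers almost all the vertices, but even one leftover vertex can spoil the set to which it is added. The known argument for general $H$ bounds $N_H(\e)$ by a tower of exponentials whose height depends on $H$; see~\cite{NguyenExt}.

Say that $H$ has the \textit{strong polynomial R\"odl property} if there is a constant $C_H$ with $N_H(\e)\le(1/\e)^{C_H}$ for all $0<\e\le1/2$. Fox, Nguyen, Scott and Seymour~\cite{FNSS} asked whether every graph has this property, and proved that $N_{P_4}(\e)\le480\e^{-4}$. Gir\~ao and Insley~\cite{GI} then settled the case of complete graphs.

\begin{theorem}[\cite{GI}]\label{thm:GI}
For $r\ge2$ there is a constant $C_r$ such that, whenever $0<\e\le1/2$, each $K_{r+1}$-free graph has a partition into at most $(1/\e)^{C_r}$ sets that are $\e$-sparse.
\end{theorem}

The exponent given by their proof grows at least quadratically with $r$. Our first result finds the correct exponent. Let $f_r(\e)$ be the least $N$ such that every $K_{r+1}$-free graph has a partition into at most $N$ sets that are $\e$-sparse.

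\begin{theorem}\label{thm:clique}
For each integer $r\ge2$ there are constants $a_r,b_r>0$ such that, for all $0<\e\le1/2$,
\[
\frac{a_r}{\e^{r-1}\log^{2r-2}(1/\e)}\le f_r(\e)\le\frac{b_r\log^2(1/\e)}{\e^{r-1}}.
\]
\end{theorem}

The new content is the upper bound. The lower bound follows quickly from Brada\v{c}'s recent theorem on off-diagonal Ramsey numbers~\cite{Bradac}.

Gir\~ao and Insley conjectured that the Erd\H{o}s--Hajnal property implies the strong polynomial R\"odl property. Our second result proves this.

\begin{theorem}\label{thm:equiv}
A graph $H$ has the strong polynomial R\"odl property if and only if it has the Erd\H{o}s--Hajnal property. Moreover, if Conjecture~\ref{conj:EH} holds for $H$ with constant $c$, then for $0<\e\le1/2$,
\[
N_H(\e)=O_c\Big(\big(\e^{-1}\log^3(1/\e)\big)^{2/c}\Big).
\]
\end{theorem}

Thus the question of Fox, Nguyen, Scott and Seymour is equivalent to Conjecture~\ref{conj:EH}, and has a positive answer for every path. The same method gives an unconditional bound, of the same form as the bound in~\cite{BNSS} for finding a single restricted set.

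\begin{theorem}\label{thm:all}
For every graph $H$ and all $0<\e\le1/100$,
\[
N_H(\e)\le\exp\bigg(O_H\bigg(\frac{\log^2(1/\e)}{\log\log(1/\e)}\bigg)\bigg).
\]
\end{theorem}

\section{Proofs}

We write $N(v)$ for the neighbourhood of a vertex $v$. Theorems~\ref{thm:equiv} and~\ref{thm:all} will follow from a statement which does not mention a forbidden subgraph. We prove this first, and then turn to Theorem~\ref{thm:clique}.

\begin{theorem}\label{thm:local}
There is an absolute constant $C$ for which the following holds. Let $0<\e\le1/2$, and let $n\ge k\ge2$ be integers with $k\ge C\e^{-1}\log^3n$. If every set of $n$ vertices of a graph $G$ contains a homogeneous set of size $k$, then $G$ has a partition into at most $n^2$ strongly $\e$-restricted sets.
\end{theorem}

In the opposite direction, greedy colouring gives the following.

\begin{lemma}\label{lem:turan}
An $\e$-sparse set $S$ with $|S|\ge1/\e$ contains a stable set of size at least $|S|/(\e|S|+1)\ge1/(2\e)$.
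\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:equiv} and~\ref{thm:all}, assuming Theorem~\ref{thm:local}]
Suppose that Conjecture~\ref{conj:EH} holds for $H$ with constant $c\le 1$. Apply Theorem~\ref{thm:local} with $k=\lceil C'\e^{-1}\log^3(1/\e)\rceil$ and $n=\lceil k^{1/c}\rceil$, where $C'$ is large in terms of $c$. This gives the bound in Theorem~\ref{thm:equiv}, and so the strong polynomial R\"odl property.

Conversely, suppose that $N_H(\e)\le\e^{-C_H}$ for all $\e\le 1/2$. Given a large $H$-free graph $G$, take $\e=|G|^{-1/(C_H+1)}$. Some part of the partition has size at least $1/\e$, so Lemma~\ref{lem:turan} gives a homogeneous set of size at least $\frac12|G|^{1/(C_H+1)}$. Hence $H$ has the Erd\H{o}s--Hajnal property.

For Theorem~\ref{thm:all}, take $k=\lceil C'\e^{-1}\log^6(1/\e)\rceil$ with $C'$ large in terms of $H$. By the result of~\cite{BNSS} quoted in the introduction, we may apply Theorem~\ref{thm:local} with some $n$ satisfying $\log n=O_H(\log^2k/\log\log k)$.
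\end{proof}

We use Chernoff's inequality in the following standard form.

\begin{lemma}\label{lem:chernoff}
Let $X$ be a sum of independent random variables with values in $[0,1]$, and let $a>0$. If $\EE X\le a$, then $\PP(X\ge2a)\le e^{-a/3}$. If $\EE X\ge a$, then $\PP(X\le a/2)\le e^{-a/8}$.
\end{lemma}

As in~\cite{CSSS,GI}, we deal with a small set of leftover vertices by adding it to a much larger sparse set in which they have few neighbours. Our first lemma lets us carry out all such mergers at the end, even if the larger sets overlap.

An \textit{$(\e,K)$-host} for a nonempty set $B\subseteq V(G)$ is a probability measure $\nu$ on $V(G)$ such that
\begin{itemize}
\item $\nu(u)\le1/(K|B|)$ for every vertex $u$;
\item $\nu(N(v))\le\e$ for every $v$ which lies in $B$ or in the support of $\nu$.
\end{itemize}
Call $B$ \textit{$(\e,K)$-good} in $G$ if it is $\e$-sparse or has an $(\e,K)$-host.

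\begin{lemma}\label{lem:absorb}
Let $0<\e\le1/2$ and $K\ge400m^3/\e^2$. Let $B_1,\dots,B_m$ partition $V(G)$, where $B_j$ is $(\e,K)$-good in $G_j\in\{G,\overline G\}$. Then there is a partition $P_1,\dots,P_m$ of $V(G)$ such that $P_j$ is $6\e$-sparse in $G_j$. (Parts may be empty.)
\end{lemma}

\begin{proof}
Let $J$ be the set of $j$ for which $B_j$ is not $\e$-sparse in $G_j$. For $j\in J$, fix a host $\nu_j$ and put $s_j=100m|B_j|/\e^2$. Then $s_j\nu_j(u)\le1/(4m^2)$ for all $u$. We may therefore form disjoint random sets $W_j$, $j\in J$, by placing each vertex $u$ independently in $W_j$ with probability $s_j\nu_j(u)$, and in none of these sets with the remaining probability. Each vertex lies in $W=\bigcup_jW_j$ with probability at most $1/(4m)$.

Say that $j\notin J$ \textit{fails} if $|B_j\cap W|>|B_j|/2$. By Markov's inequality, this has probability at most $1/(2m)$. Say that $j\in J$ \textit{fails} if $|W_j|\le s_j/2$, or if some $v\in B_j\cup W_j$ has at least $2\e s_j$ neighbours in $W_j$, in the graph $G_j$. The number of these neighbours is independent of the event $v\in W_j$. So by Lemma~\ref{lem:chernoff}, the probability of failure is at most
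\[
e^{-s_j/8}+(|B_j|+s_j)e^{-\e s_j/3}\le\frac8{s_j}+2s_j\cdot\frac{18}{\e^2s_j^2}\le\frac1{2m}.
\]
Fix an outcome in which no index fails.

For $j\notin J$, the set $P_j=B_j\setminus W$ is $2\e$-sparse in $G_j$. For $j\in J$, put $P_j=W_j\cup(B_j\setminus W)$. Then $G_j[P_j]$ has maximum degree at most $2\e s_j+|B_j|\le3\e s_j\le6\e|P_j|$.
\end{proof}

\bigskip

We now work towards Theorem~\ref{thm:local}. The idea is to build sets $T_1,T_2,\dots$ of rapidly decreasing size and to consider one random vertex from each. After each new set, we choose a few hosts and remove the vertices that they can absorb. The hosts are chosen so that a surviving vertex is unlikely to extend a large homogeneous set among the random vertices. If the process ran for $n$ rounds, we would find $n$ vertices with no homogeneous set of size $k$.

Until the end of the proof of Theorem~\ref{thm:local}, fix $0<\e\le1/16$ and integers $n\ge k\ge2$ with $k\ge C\e^{-1}\log^3n$, where $C$ is sufficiently large. In particular, $n$ is large and $1/\e\le n$.

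A \textit{weighting} of a set $U\subseteq V(G)$ is a function $w:U\to(0,\infty)$ with $w(U)\le n$, where $w(X)$ denotes the sum of $w$ over $X\cap U$. Given a weighting, we use the following notation.
\begin{itemize}
\item For $I\subseteq U$, put $\pi(I)=\prod_{u\in I}w(u)$. For a family $\cS$ of subsets of $U$, put $\pi(\cS)=\sum_{I\in\cS}\pi(I)$.
\item For $v\in V(G)$, the family $\cS^v$ consists of the members of $\cS$ that are disjoint from $N(v)$.
\item A vertex $v$ is \textit{$\alpha$-sparse to} $D\subseteq U$ if $w(N(v)\cap D)\le\alpha w(D)$.
\item A \textit{container} is a set $D\subseteq U$ such that $w(D)\ge k/8$ and every vertex of $D$ is $2\e$-sparse to $D$.
\end{itemize}
In the next three lemmas, $U$ and $w$ are fixed.

The first is in the spirit of the container method of Kleitman and Winston~\cite{KW}, which was applied to R\"odl's theorem in~\cite{BFP}. We also need the stable sets to be well spread inside their container. We obtain this by a maximal choice like the one in the spread approximation method of Kupavskii and Zakharov~\cite{KZ}.

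\begin{lemma}\label{lem:container}
Let $\cS$ be a family of stable subsets of $U$ with $\pi(\cS)>2^{k/2}$. Then there are a nonempty family $\mathcal T\subseteq\cS$ and a container $D$ such that every vertex $v$ which is not $2\e$-sparse to $D$ satisfies $\pi(\mathcal T^v)\le n^{-2}\pi(\mathcal T)$.
\end{lemma}

\begin{proof}
Let $p=\lceil4\e^{-1}\log n\rceil$. For disjoint $F,Y\subseteq U$, put
\[
\phi(F,Y)=\sum_{I\in\cS:\ F\subseteq I\subseteq F\cup Y}\pi(I\setminus F).
\]
Choose $(F,Y)$ to maximise $\phi(F,Y)/(1+w(Y))^p$, and let $\mathcal T$ be the family of sets $I$ in the corresponding sum. Thus $\pi(\mathcal T)=\pi(F)\phi(F,Y)$. Comparison with $(\emptyset,U)$ gives
\[
e^{w(Y)}\ge\prod_{u\in Y}(1+w(u))\ge\phi(F,Y)\ge2^{k/2}(n+1)^{-p}\ge e^{k/4}.
\]
So $\mathcal T$ is nonempty and $w(Y)\ge k/4\ge1$.

Call $v\in V(G)$ \textit{heavy} if $w(N(v)\cap Y)\ge\e w(Y)$. In that case we have $1+w(Y\setminus N(v))\le(1-\e/2)(1+w(Y))$. By maximality, every disjoint pair $(F',Y')$ with $Y'\subseteq Y\setminus N(v)$ then satisfies
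\begin{equation}\label{eq:heavy}
\phi(F',Y')\le(1-\e/2)^p\phi(F,Y)\le n^{-2}\phi(F,Y).
\end{equation}
In particular, $\pi(\mathcal T^v)\le\pi(F)\phi(F,Y\setminus N(v))\le n^{-2}\pi(\mathcal T)$ for every heavy $v$.

Let $D$ be the set of vertices of $Y$ that are not heavy. A stable set containing $u$ is disjoint from $N(u)$, so \eqref{eq:heavy} gives
\begin{align*}
\phi(F,Y)-\phi(F,D)&\le\sum_{u\in Y\setminus D}w(u)\,\phi\big(F\cup\{u\},\,Y\setminus(N(u)\cup\{u\})\big)\\
&\le n\cdot n^{-2}\phi(F,Y)\le\phi(F,Y)/2.
\end{align*}
By maximality again, $1+w(D)\ge2^{-1/p}(1+w(Y))\ge\frac34(1+w(Y))$. Hence $w(D)\ge w(Y)/2\ge k/8$. It follows that every vertex which is not heavy is $2\e$-sparse to $D$. So $D$ is a container with the required property.
\end{proof}

There may be far too many containers to use all of them as hosts. The next lemma selects a few. It is a version, with a margin, of the theorem of Haussler and Welzl on nets~\cite{HW}, and like that theorem it is proved by comparing two random samples.

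\begin{lemma}\label{lem:net}
Let $\rho$ be a probability distribution on containers, and let $1\le s\le n^2$ be an integer. There are containers $D_1,\dots,D_m$, where $m\le240sn\log n/(\e k)$, with the following property. If a vertex $v$ is $2\e$-sparse to a $\rho$-random container with probability at least $1/s$, then $v$ is $8\e$-sparse to some $D_j$.
\end{lemma}

\begin{proof}
Put
\[
M=\Big\lceil\frac{60n\log n}{\e k}\Big\rceil,\qquad m=2sM,\qquad a=\frac{\e kM}{4w(U)}.
\]
Then $m$ satisfies the stated bound, $m\le2n^3$, and $a\ge15\log n$. For a container $D$, let $g_D:U\to[0,1]$ be equal to $k/(8w(D))$ on $D$ and to $0$ elsewhere.

Let $x=(x_1,\dots,x_M)$ consist of independent vertices with distribution $w/w(U)$. For $J\subseteq\{1,\dots,M\}$, let $\cL(x,J)$ be the set of containers $D$ with $\sum_{i\in J}g_D(x_i)<2a$. Given $D_1,\dots,D_m$, call $x$ \textit{bad} if, for some $J$, the set $\cL(x,J)$ has $\rho$-measure at least $1/(2s)$ and contains no $D_j$.

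If the $D_j$ are drawn independently from $\rho$, then any given $x$ is bad with probability at most $2^Me^{-m/(2s)}=(2/e)^M<1/2$. So we may fix $D_1,\dots,D_m$ such that the random $x$ is bad with probability less than $1/2$.

Suppose that the conclusion fails for some vertex $v$, and take $J=\{i:x_i\in N(v)\}$. For each container $D$, the quantity $\sum_{i\in J}g_D(x_i)$ is a sum of $M$ independent variables with values in $[0,1]$, and its mean is
\[
\frac a{2\e}\cdot\frac{w(N(v)\cap D)}{w(D)}.
\]
If $v$ is $2\e$-sparse to $D$, the mean is at most $a$, so $\PP(D\notin\cL(x,J))\le e^{-a/3}\le n^{-5}$. These containers have $\rho$-measure at least $1/s$. By Markov's inequality, $\rho(\cL(x,J))\ge1/(2s)$ with probability at least $1-2n^{-5}$. For each $D_j$ the mean is at least $4a$, so $\PP(D_j\in\cL(x,J))\le e^{-a/2}\le n^{-7}$. Thus $x$ is bad with probability at least $1-2n^{-5}-mn^{-7}>1/2$, a contradiction.
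\end{proof}

We combine the last two lemmas as follows.

\begin{lemma}\label{lem:test}
Let $\cS$ be a family of stable subsets of $U$, and let $1\le s\le n^2$ be an integer. There is a collection of at most $240sn\log n/(\e k)$ containers such that every vertex $v$ which is $8\e$-sparse to none of them satisfies
\[
\pi(\cS^v)\le2^{k/2}+2\pi(\cS)/s.
\]
\end{lemma}

\begin{proof}
We may assume that $\pi(\cS)>2^{k/2}$. By repeated use of Lemma~\ref{lem:container}, partition $\cS$ into a family $\mathcal T_0$ with $\pi(\mathcal T_0)\le2^{k/2}$ and families $\mathcal T_1,\mathcal T_2,\dots$ with corresponding containers $D'_1,D'_2,\dots$. Apply Lemma~\ref{lem:net} to the distribution which picks $D'_i$ with probability proportional to $\pi(\mathcal T_i)$.

Let $v$ be $8\e$-sparse to none of the resulting containers. The families $\mathcal T_i$ for which $v$ is $2\e$-sparse to $D'_i$ contribute at most $\pi(\cS)/s$ to $\pi(\cS^v)$. The other families with $i\ge1$ contribute at most $n^{-2}\pi(\cS)\le\pi(\cS)/s$, and $\mathcal T_0$ contributes at most $2^{k/2}$.
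\end{proof}

\bigskip

We can now prove Theorem~\ref{thm:local}. To save a factor of about $n$, we group the rounds into dyadic intervals, as in the technique of Bentley and Saxe~\cite{BS}.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
With $\e,n,k$ as fixed above, we find a partition into at most $n^2$ strongly $48\e$-restricted sets. The theorem follows on rescaling $\e$ and $C$. The hypothesis on $G$ is used only in Claims 1 and 3, where we need that a certain random set of $n$ vertices has on average at least $2^{k-1}$ homogeneous subsets. In fact, every set of $n$ vertices has at least $2^k$.

\medskip
\noindent\textbf{Claim 1:} Every set $R$ of at least $n$ vertices contains a strongly $2\e$-restricted set of size at least $k|R|/(8n)$.

\noindent\textbf{Proof:} Give each vertex of $R$ weight $n/|R|$. A uniformly random $n$-element subset of $R$ contains a given set $I\subseteq R$ with probability at most $\pi(I)$. So the homogeneous subsets of $R$ have total $\pi$-value at least $2^{k-1}$. Hence either the stable sets or the cliques have total $\pi$-value at least $2^{k-2}>2^{k/2}$. Lemma~\ref{lem:container}, applied in $G$ or in $\overline G$, gives a container, and this is the required set.

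\bigskip

Put $K=n^9$ and $\ell=\lfloor\log_2n\rfloor+1$. For $1\le t\le n$, let $b(t)$ be the largest power of $2$ dividing $t$, and let $E_t=\{t-b(t)+1,\dots,t\}$. The binary expansion of $t$ shows that $\{1,\dots,t\}$ is a disjoint union of at most $\ell$ of the intervals $E_1,\dots,E_t$. Also, $\sum_{t=1}^nb(t)\le\ell n$.

Starting with $R_0=V(G)$, we remove sets of vertices in rounds $t=1,\dots,n$. Round $t$ has two steps.

\begin{enumerate}[(a)]
\item Repeatedly use Claim 1 to remove a set from $R_{t-1}$, until at most $|R_{t-1}|/(2K)$ vertices remain. If at any moment of this step fewer than $n$ vertices remain, remove them as singletons and \textit{halt} the whole process. Otherwise, let $R'_t$ be the remaining set and put $T_t=R_{t-1}\setminus R'_t$. Note that $|T_t|\ge K|R'_t|>0$.

\item Weight $T_1\cup\dots\cup T_t$ by giving each vertex of $T_i$ weight $1/|T_i|$. A \textit{transversal} is a subset of this union with at most one vertex in each $T_i$. The \textit{level} of a nonempty transversal is the largest $i$ for which it meets $T_i$. For each $\Gamma\in\{G,\overline G\}$, let $\cS_t(\Gamma)$ be the family of transversals that are stable in $\Gamma$ and have level in $E_t$. Apply Lemma~\ref{lem:test} in $\Gamma$ to this family, with $s=4\ell b(t)$. For each resulting container in turn, remove the set of remaining vertices of $R'_t$ that are $8\e$-sparse to it in $\Gamma$. Let $R_t$ be the set left at the end.
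\end{enumerate}

\noindent\textbf{Claim 2:} At most $n^2$ sets are removed, and each is $(8\e,K)$-good in $G$ or $\overline G$.

\noindent\textbf{Proof:} Each step (a) uses Claim 1 at most $\lceil(8n/k)\log(2K)\rceil\le80(n/k)\log n$ times. Adding the singletons and the sets from the steps (b), the total is at most
\[
\frac{80n^2\log n}k+n+2\sum_{t=1}^n\frac{960\ell b(t)n\log n}{\e k}\le n^2,
\]
since $\sum_t b(t)\le\ell n$ and $C$ is large.

The sets removed in step (a) are strongly $2\e$-restricted. Suppose that a nonempty set $B$ is removed in step (b) of round $t$, using a container $D$ in $\Gamma$. We have $|T_i|\ge K|B|$ for all $i\le t$, and $w(D)\ge1$. So the measure $\nu(X)=w(X\cap D)/w(D)$ is an $(8\e,K)$-host for $B$ in $\Gamma$.

\bigskip

\noindent\textbf{Claim 3:} The process halts.

\noindent\textbf{Proof:} Suppose that all $n$ rounds are completed. Fix $\Gamma\in\{G,\overline G\}$, and let $y_t$ be the total $\pi$-value of the transversals of level $t$ that are stable in $\Gamma$. We show by induction that $y_t\le y$, where $y=4\ell2^{k/2}$. Certainly $y_1=1$.

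Suppose that $y_1,\dots,y_t\le y$, where $t<n$, and let $v\in T_{t+1}$. For each $i\le t$ we have $\pi(\cS_i(\Gamma))\le b(i)y$. Since $v$ survived round $i$, Lemma~\ref{lem:test} gives
\[
\pi(\cS_i(\Gamma)^v)\le2^{k/2}+\frac y{2\ell},
\]
where neighbourhoods are taken in $\Gamma$. The nonempty stable transversals of level at most $t$ are covered by at most $\ell$ of the families $\cS_i(\Gamma)$ with $i\le t$. Allowing for the empty set, we obtain
\[
y_{t+1}\le\sum_{v\in T_{t+1}}w(v)\Big(1+\ell\Big(2^{k/2}+\frac y{2\ell}\Big)\Big)=1+\frac{3y}4\le y.
\]
This completes the induction.

Now pick one vertex from each of $T_1,\dots,T_n$, uniformly and independently. The resulting set contains a given transversal $I$ with probability $\pi(I)$. So its expected number of homogeneous subsets is at most $2(1+ny)<2^{k-1}$, a contradiction.

\bigskip

By Claim 3, the removed sets partition $V(G)$. Since $K\ge400n^6/(8\e)^2$, Claim 2 and Lemma~\ref{lem:absorb} finish the proof.
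\end{proof}

\bigskip

We turn to Theorem~\ref{thm:clique}, and release the parameters $\e,n,k$. From here to the end of the section, $r\ge2$ is fixed and implicit constants depend only on $r$. We assume that $\e$ is sufficiently small in terms of $r$, and we write $L=\log(1/\e)$.

We need the following observation from~\cite{GI}. It is proved by induction on $r$, passing to the neighbourhood of a vertex of large degree.

\begin{lemma}[\cite{GI}]\label{lem:sparse}
Let $0<\alpha\le1$. In a $K_{r+1}$-free graph, every set $X$ of vertices contains an $\alpha$-sparse set of size at least $\alpha^{r-1}|X|$.
\end{lemma}

Our argument needs the set of leftover vertices to shrink by a factor of about $\exp(\e^{-(r-1)})$. Using Lemma~\ref{lem:sparse} alone, this would cost about $\e^{-2(r-1)}$ sets. The main point is that shrinking becomes cheaper as it proceeds: once the leftover set is small, we can afford small hosts, and a small host can absorb a large proportion of it. The next lemma makes this precise. Its proof passes repeatedly to common neighbourhoods, as in Erd\H{o}s's argument for complete partite hypergraphs~\cite{Erdos}.

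A \textit{box} is a product $T_1\times\dots\times T_k$ of nonempty vertex sets, which need not be disjoint. When $k=0$, it consists of the empty tuple. The \textit{density} of a set $\cH$ of $k$-tuples in a box is the proportion of the box that lies in $\cH$. For a tuple $z$ and a vertex set $R$, let $R(z)$ be the set of vertices of $R$ adjacent to every entry of $z$.

\begin{lemma}\label{lem:boost}
Let $k\ge0$, $0<t\le1$ and $0<q\le1/2$. Let $\cH\subseteq T_1\times\dots\times T_k$ have density at least $t$, and let $R$ be a nonempty vertex set. Then one of the following holds.
\begin{enumerate}[(i)]
\item Some $z\in\cH$ satisfies $|R(z)|\ge(\e/2)^k|R|$.
\item There are an index $i$ and sets $A\subseteq T_i$ and $Q\subseteq R$ with
\[
|A|\ge(t/4^k)^{2+2q(2/\e)^{k-1}}|T_i|\qquad\text{and}\qquad|Q|\ge2^{-k}q|R|,
\]
such that every vertex of $A$ has at most $\e|Q|$ neighbours in $Q$.
\end{enumerate}
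\end{lemma}

\begin{proof}
We use induction on $k$. For $k=0$, the empty tuple satisfies (i). Let $k\ge1$ and suppose that (i) fails. Write $T=T_1\times\dots\times T_{k-1}$, and let $A_0$ be the set of $u\in T_k$ such that $(y,u)\in\cH$ for at least $t|T|/2$ tuples $y\in T$. Then $|A_0|\ge t|T_k|/2$. Put $Q_0=\emptyset$.

We construct sets $A_0\supseteq A_1\supseteq\cdots$ and $Q_0\subseteq Q_1\subseteq\dots\subseteq R$ such that every vertex of $A_s$ has at most $\e|Q_s|$ neighbours in $Q_s$. Suppose that $A_s$ and $Q_s$ are given, with $|Q_s|<q|R|$. Put $R_s=R\setminus Q_s$, so that $|R_s|\ge|R|/2$. Let $\cH_s$ be the set of $y\in T$ such that $(y,u)\in\cH$ for at least $t|A_s|/4$ vertices $u\in A_s$. Since $A_s\subseteq A_0$, the density of $\cH_s$ in $T$ is at least $t/4$.

Apply the inductive hypothesis to $\cH_s$ and $R_s$, with parameters $t/4$ and $q$. If it gives (ii), then the same sets satisfy (ii) for $\cH$ and $R$, and we are done. Otherwise, some $y\in\cH_s$ has $|R_s(y)|\ge\frac12(\e/2)^{k-1}|R|$. Define
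\[
A_{s+1}=\{u\in A_s:(y,u)\in\cH\},\qquad Q_{s+1}=Q_s\cup R_s(y).
\]
Since (i) fails, each $u\in A_{s+1}$ has fewer than $(\e/2)^k|R|\le\e|R_s(y)|$ neighbours in $R_s(y)$. So it has at most $\e|Q_{s+1}|$ neighbours in $Q_{s+1}$, as required.

We reach $|Q_s|\ge q|R|$ for some $s\le1+2q(2/\e)^{k-1}$. Since $|A_s|\ge(t/2)(t/4)^s|T_k|$, the sets $A_s$ and $Q_s$ satisfy (ii).
\end{proof}

When the leftover set is small enough, we finish by a density increment argument. It is a hypergraph counterpart of the lemmas on full pairs in~\cite{PRR,GI}.

\begin{lemma}\label{lem:full}
Let $G$ be $K_{r+1}$-free, let $1\le k\le r$, and let $\cH\subseteq T_1\times\dots\times T_k$ have density at least $t>0$. Then there are $\e$-sparse sets $A_i\subseteq T_i$ such that
\begin{itemize}
\item $|A_i|\ge\exp\big(-O(\e^{1-k}L\log(2/t))\big)|T_i|$ for each $i$;
\item $\cH$ has density at least $t/2^{k+1}$ in every box $X_1\times\dots\times X_k$ with $X_i\subseteq A_i$ and $|X_i|\ge\e|A_i|$ for each $i$.
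\end{itemize}
\end{lemma}

\begin{proof}
Put $t'=t/2^k$, $\beta=\e^{k-1}/(10kL)$ and $\gamma=(t')^{1/\beta}$. We first make the sides sparse, for $i=1,\dots,k$ in turn. Suppose that $\cH$ has density at least $t/2^{i-1}$ in the current box. Then at least $t|T_i|/2^i$ vertices $u\in T_i$ have the property that replacing the $i$th side by $\{u\}$ leaves density at least $t/2^i$. Replace $T_i$ by an $\e\gamma$-sparse set $T'_i$ of such vertices, given by Lemma~\ref{lem:sparse}. At the end, $\cH$ has density at least $t'$ in $T'_1\times\dots\times T'_k$, and $|T'_i|\ge(\e\gamma)^{r-1}t'|T_i|$.

Choose a box $A=A_1\times\dots\times A_k$ with $A_i\subseteq T'_i$ to maximise $d\prod_i(|A_i|/|T'_i|)^\beta$, where $d$ is the density of $\cH$ in $A$. The maximum is at least $t'$, so $d\ge t'$ and $|A_i|\ge\gamma|T'_i|$. Hence each $A_i$ is $\e$-sparse, and the first bullet holds. By maximality, a product of subsets of the $A_i$ with $y|A|$ elements contains at most $y^{1-\beta}d|A|$ members of $\cH$.

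Let $X=X_1\times\dots\times X_k$ be as in the second bullet, and write $x_i=|X_i|/|A_i|$. The set $A\setminus X$ is the disjoint union of the $k$ products
\[
X_1\times\dots\times X_{i-1}\times(A_i\setminus X_i)\times A_{i+1}\times\dots\times A_k.
\]
Let the $i$th have $y_i|A|$ elements. We use the inequality $y^{1-\beta}\le(1-\beta)y+\beta$ for $y\in[0,1]$. Since $y_1=1-x_1$, it gives $y_1^{1-\beta}\le y_1+\beta x_1$. For $i\ge2$ we have $y_i=x_1y$ with $y\in[0,1]$. As $x_1^{-\beta}\le e^{\beta L}\le1+2\beta L$, it follows that
\[
y_i^{1-\beta}\le x_1(1+2\beta L)(y+\beta)\le y_i+5\beta Lx_1.
\]
Therefore
\[
\frac{|\cH\cap X|}{d|A|}\ge1-\sum_{i=1}^ky_i-5k\beta Lx_1=\prod_{i=1}^kx_i-\frac{\e^{k-1}x_1}2\ge\frac12\prod_{i=1}^kx_i.
\]
So $\cH$ has density at least $d/2\ge t/2^{k+1}$ in $X$.
\end{proof}

\bigskip

We now have everything needed for Theorem~\ref{thm:clique}.

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
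The function $f_r$ is non-increasing and at least $1$, so it suffices to consider small $\e$.

For the lower bound, we use Brada\v{c}'s theorem~\cite{Bradac} that, for fixed $s\ge3$, the Ramsey number $R(s,a)$ is $\Omega(a^{s-1}/\log^{2s-4}a)$. Taking $s=r+1$ and $a=\lceil1/(2\e)\rceil$, we obtain a $K_{r+1}$-free graph on $\Omega(\e^{-r}L^{-(2r-2)})$ vertices with no stable set of size $a$. By Lemma~\ref{lem:turan}, each of its $\e$-sparse sets has fewer than $1/\e$ vertices. The lower bound follows.

For the upper bound, let $G$ be $K_{r+1}$-free. Put $K=\e^{-3r-3}$, and call a set \textit{good} if it is $(2\e,K)$-good in $G$. In particular, $B$ is good if there is an $\e$-sparse set $A$ with $|A|\ge K|B|$ in which each vertex of $B$ has at most $2\e|A|$ neighbours.

Define $t_0=1$ and $t_k=\frac12(\e/2)^kt_{k-1}$ for $1\le k\le r$, so that $\log(2/t_k)=O(L)$. Call a vertex set $R$ \textit{$k$-rich} if it is empty, or if there is a box $T_1\times\dots\times T_k$ with the following properties.
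\begin{itemize}
\item $|T_i|\ge|R|$ for each $i$.
\item For each $v\in R$, the tuples which together with $v$ form a copy of $K_{k+1}$ have density at least $t_k$ in the box.
\end{itemize}
Then $V(G)$ is $0$-rich, and only the empty set is $r$-rich. We will prove the following statement.

\medskip
\noindent$(*)$ \textit{For $1\le k\le r$, every $(k-1)$-rich set has a partition into two $k$-rich sets and $O(\e^{1-r}L^2)$ good sets.}
\medskip

Applying $(*)$ at most $2^r$ times partitions $V(G)$ into $m=O(\e^{1-r}L^2)$ good sets. For small $\e$ we have $m\le\e^{-r}$, and so $K\ge400m^3/(2\e)^2$. Lemma~\ref{lem:absorb} then gives $f_r(12\e)\le m$, as required.

To prove $(*)$, let $R$ be a nonempty $(k-1)$-rich set, with box $T_1\times\dots\times T_{k-1}$. Put $T_k=R$, and let $\cH$ be the set of tuples in $T_1\times\dots\times T_k$ that form a copy of $K_k$. Its density is at least $t=t_{k-1}$. Let $R'$ be the set of $v\in R$ such that $v\in R(z)$ for at least $\frac12(\e/2)^k|\cH|$ tuples $z\in\cH$. Then $R'$ is $k$-rich.

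For a nonempty set $P\subseteq R\setminus R'$, write $\lambda(P)=\log(|R|/|P|)$.

\medskip
\noindent\textbf{Claim 1:} Every nonempty $P\subseteq R\setminus R'$ contains a good set of size at least
\[
c\min\big\{1,\ \e^{r-1}(1+\lambda(P)/L)\big\}|P|,
\]
where $c>0$ depends only on $r$.

\noindent\textbf{Proof:} Write $\lambda=\lambda(P)$, and let $C_1$ be large in terms of $r$. If $\lambda\le C_1L$, then Lemma~\ref{lem:sparse} suffices. Suppose that $\lambda>C_1L$, and put
\[
q=\min\Big\{\frac12,\ \frac{\e^{r-1}\lambda}{C_1L}\Big\}.
\]
Since $P$ is disjoint from $R'$, the average of $|P(z)|$ over $z\in\cH$ is less than $\frac12(\e/2)^k|P|$. So the tuples $z\in\cH$ with $|P(z)|<(\e/2)^k|P|$ have density at least $t/2$ in the box. Apply Lemma~\ref{lem:boost} to these tuples and the set $P$. Outcome (i) is impossible, so we obtain $A\subseteq T_i$ and $Q\subseteq P$ as in (ii).

By Lemma~\ref{lem:sparse}, there is an $\e$-sparse set $A'\subseteq A$ with $|A'|\ge\e^{r-1}|A|$. Since $|T_i|\ge|R|$,
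\[
\log(|R|/|A'|)\le O(L+q\e^{1-r}L)\le O(\lambda/C_1),
\]
where the implicit constants do not depend on $C_1$. For large $C_1$, this is at most $\lambda/2$, and also $\log K\le\lambda/2$. Hence $|A'|\ge e^{\lambda/2}|P|\ge K|P|$.

Each vertex of $A'$ has at most $\e|Q|$ neighbours in $Q$. So at least half of the vertices of $Q$ have at most $2\e|A'|$ neighbours in $A'$. They form a good set of size at least $2^{-k-1}q|P|$, which proves the claim.

\bigskip

Apply Lemma~\ref{lem:full} to $\cH$, obtaining $\e$-sparse sets $A_1,\dots,A_k$. We can choose $\Lambda=O(\e^{1-r}L^2)$ such that $|A_i|\ge Ke^{-\Lambda}|R|$ for each $i$.

\medskip
\noindent\textbf{Claim 2:} By removing $O(\e^{1-r}L^2)$ good sets from $R\setminus R'$, we can reach a set $P$ with $|P|\le e^{-\Lambda}|R|$.

\noindent\textbf{Proof:} Repeatedly remove the set given by Claim 1, until the remainder $P$ is empty or has $\lambda(P)\ge\Lambda$. Each removal increases $\lambda$ by at least $c\min\{1,\e^{r-1}(1+\lambda/L)\}$. So there are $O(\e^{1-r}L)$ removals with $\lambda<L$, and $O(2^jL+\e^{1-r}L)$ removals with $2^jL\le\lambda<2^{j+1}L$. Only the $O(L)$ values of $j\ge0$ with $2^jL<\Lambda$ occur. The total is therefore $O(\Lambda+\e^{1-r}L^2)$.

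\bigskip

Take $P$ as in Claim 2, so that $|A_i|\ge K|P|$ for each $i$. For $i=1,\dots,k$ in turn, remove from $P$ the vertices with at most $\e|A_i|$ neighbours in $A_i$. These form $k$ good sets. Let $R''$ be what remains.

For $v\in R''$, Lemma~\ref{lem:full} shows that $\cH$ has density at least $t/2^{k+1}$ in the box $\prod_i(N(v)\cap A_i)$. So the tuples which form a copy of $K_{k+1}$ with $v$ have density at least $\e^kt/2^{k+1}=t_k$ in $A_1\times\dots\times A_k$. Thus $R''$ is $k$-rich. This proves $(*)$, and with it the theorem.
\end{proof}

\section{Concluding remarks}

Nguyen~\cite{NguyenExt} extended Theorem~\ref{thm:CSSS} to graphs with few induced copies of $H$, allowing some vertices to be deleted, and asked for bounds like those of~\cite{FS} or~\cite{BNSS}. Our proof supplies them.

\begin{theorem}\label{thm:few}
Let $\e,n,k$ be as in Theorem~\ref{thm:local}, and let $H$ be a graph such that every $H$-free graph on $n$ vertices has a homogeneous set of size $k$. Let $d\ge0$, and let $G$ have at most $\frac12(d/n)^{|H|}$ induced copies of $H$. Then, after deleting at most $d$ vertices, $G$ has a partition into at most $n^2$ strongly $\e$-restricted sets.
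\end{theorem}

\begin{proof}
If $d<n$, then $G$ is $H$-free and Theorem~\ref{thm:local} applies. Otherwise, run the process in the proof of Theorem~\ref{thm:local}, but in step (a) halt when fewer than $d$ vertices remain, and delete them. Claim 1 is now needed only for $|R|\ge d$, and every $T_t$ has size at least $d$. So the random sets in Claims 1 and 3 contain any given $|H|$ vertices with probability at most $(n/d)^{|H|}$. Each is therefore $H$-free with probability at least $1/2$, and has on average at least $2^{k-1}$ homogeneous subsets. This is all that those claims require. The hosts are supported on the sets $T_t$, which are not deleted, so Lemma~\ref{lem:absorb} applies to the remaining graph.
\end{proof}

Theorem~\ref{thm:local} also applies to any hereditary class with polynomial-sized homogeneous sets. For example, every perfect graph has a partition into $O(\e^{-4}\log^{12}(1/\e))$ strongly $\e$-restricted sets. Up to the logarithmic factor, this extends the bound of~\cite{FNSS} for $P_4$-free graphs.

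Two gaps remain. First, the bounds in Theorem~\ref{thm:clique} differ by a power of $\log(1/\e)$, and we do not know the exact order of $f_r(\e)$, even for triangle-free graphs. Second, we have not found the best exponent for general $H$. Suppose that $H$ has the Erd\H{o}s--Hajnal property, and let $c$ be the supremum of the exponents $c'$ for which all large $H$-free graphs $G$ have a homogeneous set of size at least $|G|^{c'}$. The proof of Theorem~\ref{thm:equiv} shows that
\[
\frac1c-1\le\limsup_{\e\to0}\frac{\log N_H(\e)}{\log(1/\e)}\le\frac2c.
\]
For $H=K_{r+1}$ we have $c=1/r$ by~\cite{Bradac}, so Theorem~\ref{thm:clique} shows that the lower bound is attained.

\begin{question}
Is $N_H(\e)\le(1/\e)^{1/c-1+o(1)}$ for every graph $H$ with the Erd\H{o}s--Hajnal property?
\end{question}

\end{document}
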